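\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:jones}}
\newtheorem*{thmB}{Theorem~\ref{thm:two}}
\newtheorem*{thmC}{Theorem~\ref{thm:fail}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title[The Riemann hypothesis for extremal even enumerators]
{Extremal even enumerators all satisfy the Riemann hypothesis
if and only if $q=\sec^2(\pi/k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duursma asked whether the zeta polynomial of an extremal weight enumerator has all its zeros on the circle $|T|=q^{-1/2}$. Chinen extended the question to real $q$ and to enumerators that change sign under the MacWilliams transform. We answer the extended question for even enumerators and every real $q>1$. At most two zeros lie off the circle. If $q=\sec^2(\pi/k)$ for an integer $k\geq 3$ there are none, and for every other $q$ there are exactly two once the length is large.
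\end{abstract}

\maketitle

\section{Introduction}

Duursma \cite{Du1,Du2} attached to a linear code over $\mathbb F_q$ a \emph{zeta polynomial} $P(T)$, which depends only on $q$ and the weight enumerator. For self-dual codes it satisfies the same functional equation as the numerator of the zeta function of a curve. The enumerator satisfies the \emph{Riemann hypothesis} if all zeros of $P$ lie on the circle $|T|=q^{-1/2}$. Duursma asked whether this holds for all extremal enumerators \cite[Open Problem~4.2]{Du3}. He proved it for Type~IV in lengths $n\equiv 0\pmod 6$ \cite{Du4}, and Okuda \cite{Ok} added the lengths $n\equiv 4\pmod 6$.

The question makes sense for real $q$, and also for enumerators that change sign under the MacWilliams transform. Chinen studied it in this generality for \emph{even} enumerators, those in which every weight is even. He conjectured a positive answer for negative sign and $q\in\{2,4\}$ \cite[Conjecture~3.7]{Ch3}. He also found that extremality is not always enough \cite{Ch1,Ch2}. The shortest extremal enumerator of negative sign satisfies the Riemann hypothesis for $q=4-2\sqrt2$, $2-2/\sqrt5$ and $8-4\sqrt3$, and violates it for the three conjugate values \cite[Section~5]{Ch1}. This raised the problem of deciding when extremality implies the Riemann hypothesis. To our knowledge, no value of $q$ has been settled in all lengths on the positive side in the published literature, and the negative results are individual examples. We solve the problem for even enumerators and all $q>1$.

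\begin{theorem}\label{thm:jones}
Let $q=\sec^2(\pi/k)$, where $k\geq3$ is an integer. Then every extremal even enumerator, of any length and either sign, satisfies the Riemann hypothesis.
\end{theorem}

The values $k=3$ and $k=4$ give $q=4$ and $q=2$, which for positive sign are the classical Types IV and I. The values $k=5,6,8,10,12$ give further families from \cite{Ch1,Ch3}.

\begin{corollary}
Chinen's conjecture \cite[Conjecture~3.7]{Ch3} is true. The Riemann hypothesis also holds for all extremal even enumerators with $q=6-2\sqrt5$, $4/3$, $4-2\sqrt2$, $2-2/\sqrt5$ or $8-4\sqrt3$.
\end{corollary}

Call a zero of $P$ \emph{exceptional} if it is not on the circle $|T|=q^{-1/2}$. The next two results describe the remaining values of $q$.

\begin{theorem}\label{thm:two}
Let $q>1$. The zeta polynomial of an extremal even enumerator has at most two exceptional zeros, counted with multiplicity, and they are real.
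\end{theorem}

\begin{theorem}\label{thm:fail}
Suppose that $q>1$ is not of the form $\sec^2(\pi/k)$ with $k\geq 3$ an integer. Then the zeta polynomial of every extremal even enumerator of sufficiently large length $n$ has exactly two exceptional zeros. They tend to $1$ and $1/q$ exponentially fast in $n$.
\end{theorem}

Duursma's approach in \cite{Du4} passes through an explicit product formula for a derivative of the enumerator. We have no such formula for general $k$. We work instead with a difference resembling one that Br\"and\'en and Vecchi \cite{BV} used for Chow polynomials of uniform matroids. They reflect a one-sided relation and subtract it from the original. This writes a multiple of their palindromic polynomial as the difference between a simpler polynomial, obtained from a linear transformation, and its reflection. Theorem~\ref{thm:difference} gives a similar expression for $P$. They finish with an interlacing theorem of Br\"and\'en and Solus \cite{BS}, for which we have no counterpart. In its place we show that many moments of the difference are known exactly, and that these moments force sign changes. We do not consider the analogous question for weights divisible by $3$ or $4$.

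\section{Background}

\subsection{Even enumerators}
Throughout, $q>1$ is real, $\eps\in\{1,-1\}$, and $\I=\sqrt{-1}$.

\begin{definition}
An \emph{even enumerator} of length $n$ and sign $\eps$ is a form
\[
W(x,y)=x^n+\sum_{i=d}^nA_ix^{n-i}y^i,\qquad d\geq 1,\quad A_d\neq0,
\]
such that $W(x,-y)=W(x,y)$ and
\[
W\left(\frac{x+(q-1)y}{\sqrt q},\frac{x-y}{\sqrt q}\right)=\eps W(x,y).
\]
It is \emph{extremal} if $d$ is as large as possible for the given $q$, $n$ and $\eps$.
\end{definition}

Note that $d$ is even, so $d\geq2$.

\subsection{Zeta polynomials}
The zeta polynomial of $W$ is the unique polynomial $P$ of degree at most $n-d$ such that
\begin{equation}\label{eq:def}
\Res_{T=0}\frac{P(T)\,(y+(x-y)T)^n}{(1-T)(1-qT)\,T^{n+1-d}}\,dT=\frac{W(x,y)-x^n}{q-1}.
\end{equation}
Put $2g=n+2-2d$. It is known (see \cite[Section~2]{Du2} and \cite[Section~4]{Ch1}) that $\deg P=2g$ and
\begin{equation}\label{eq:fe}
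P(T)=\eps\,q^gT^{2g}P\big(1/(qT)\big).
\end{equation}
Set $x=y=1$ in \eqref{eq:def}, and use $W(1,1)=\eps q^{n/2}$ and the residue theorem. This gives $q^{n+1-d}P(1/q)-P(1)=\eps q^{n/2}-1$. Together with \eqref{eq:fe} it yields
\begin{equation}\label{eq:values}
P(1)=1,\qquad q^{n+1-d}P(1/q)=\eps q^{n/2}.
\end{equation}

\subsection{Trigonometric form}
Write $q=\sec^2\alpha$ with $0<\alpha<\pi/2$, and put
\[
w(\phi)=W(\cos\phi,\cot\alpha\sin\phi)=\sum_{a=0}^nw_a\,\e^{\I(n-2a)\phi}.
\]
The conditions on $W$ become $w(-\phi)=w(\phi)$ and $w(\alpha-\phi)=\eps w(\phi)$, and $d$ is the order of vanishing of $w(\phi)-\cos^n\phi$ at $\phi=0$. In particular,
\[
w(\phi+\alpha)=\eps w(\phi),\qquad w(\phi+\pi)=(-1)^nw(\phi).
\]
If $\alpha/\pi$ is irrational, then $w$ is constant. In that case $n$ is even, $\eps=1$ and $W=(x^2+(q-1)y^2)^{n/2}$.

Otherwise write $\alpha=\pi j/k$ with $j,k$ coprime positive integers, so that $k>2j$. Then
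\[
w(\phi+\pi/k)=\eta\,w(\phi),
\]
where the sign $\eta$ is determined by $\eta^j=\eps$ and $\eta^k=(-1)^n$. Define
\[
a_0=\begin{cases}n/2&\text{if }\eta=1,\\ (n-k)/2&\text{if }\eta=-1,\end{cases}
\qquad \mu=\lfloor a_0/k\rfloor .
\]
Then $a_0$ is a nonnegative integer, and
\begin{equation}\label{eq:support}
w_a=0\quad\text{unless}\quad a\equiv a_0\pmod k.
\end{equation}

\begin{example}
For $q=2$ we have $j=1$ and $k=4$. The enumerator $x^8+14x^4y^4+y^8$ of the extended Hamming code has $w=\frac78+\frac18\cos8\phi$, $\eta=1$, $a_0=4$ and $P=(1+2T+2T^2)/5$.
\end{example}

\subsection{Extremal enumerators}
The residue computation in the next proof follows Mallows and Sloane \cite{MS}.

\begin{lemma}\label{lem:extremal}
Let $\alpha=\pi j/k$, and let $W$ be extremal. Then $W$ is real, it is the only extremal enumerator of its length and sign, $d=2\mu+2$, and
\[
\eta\,\big(w(\phi)-\cos^n\phi\big)\geq0\qquad\text{for }0\leq\phi<\pi/(2k).
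\]
\end{lemma}

\begin{proof}
Put $S=\sin k\phi$. Let $\chi=1$ if $\eta=1$, and $\chi=\cos k\phi$ if $\eta=-1$. By \eqref{eq:support}, the even enumerators of length $n$ and sign $\eps$ correspond to the functions $\chi\,p(S^2)$ with $\deg p\leq\mu$ and $p(0)=1$. Expand
\[
\chi^{-1}\cos^n\phi=\sum_{l\geq0}c_lS^{2l},\qquad 0\leq\phi<\pi/(2k).
\]
It suffices to show that $\eta c_l<0$ for $l>\mu$. Indeed, the extremal enumerator is then obtained by truncating this series after $l=\mu$, and $w-\cos^n\phi=-\chi\sum_{l>\mu}c_lS^{2l}$.

For $l\geq1$ we have
\[
c_l=-\frac n{2l}\Res_{\phi=0}\frac{\cos^{n-1}\phi\,\sin\phi}{S^{2l}}\,d\phi
\qquad\text{or}\qquad
c_l=k\Res_{\phi=0}\frac{\cos^n\phi}{S^{2l+1}}\,d\phi,
\]
according as $\eta=1$ or $\eta=-1$. With $v=\tan\phi$,
\[
S=kv\,\Pi(v)\cos^k\phi,\qquad \Pi(v)=\prod_{0<h<k/2}\big(1-v^2\cot^2(\pi h/k)\big).
\]
The two residues are therefore positive multiples of
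\[
[v^{2l-2}]\,\frac{(1+v^2)^{kl-a_0-1}}{\Pi(v)^{2l}}
\qquad\text{and}\qquad
[v^{2l}]\,\frac{(1+v^2)^{kl-a_0-1}}{\Pi(v)^{2l+1}}.
\]
If $l>\mu$, then $kl-a_0-1$ is a nonnegative integer. Since $k\geq3$, every even coefficient of $1/\Pi$ is positive. Hence both numbers are positive.
\end{proof}

\section{The zeta polynomial as a difference}

In this section $\alpha=\pi j/k$ and $W$ is extremal. Let $\rho$ be the real polynomial of degree at most $n$ with
\[
\rho(a)=(-1)^a\left(w_a\binom na^{-1}-2^{-n}\right),\qquad a=0,\dots,n.
\]
Then
\begin{equation}\label{eq:rho}
w(\phi)-\cos^n\phi=\sum_{a=0}^n(-1)^a\binom na\rho(a)\,\e^{\I(n-2a)\phi}.
\end{equation}
The left side vanishes to order $d$ at $0$. So the $n$-th difference of $a^h\rho(a)$ at $a=0$ vanishes for all $h<d$, and this forces $\deg\rho\leq n-d$. Define
\[
D(\xi)=\sum_{a\geq0}\big(\rho(a)+2^{-n}(-1)^a\big)\xi^a.
\]
This rational function vanishes at infinity. It has a pole of order at most $n+1-d$ at $1$, a simple pole at $-1$, and no other poles. We subtract from a rotation of $D$ its reflection in the real axis:
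\begin{align}
R(r)&=\frac1{2\I}\Big(\e^{-\I\alpha a_0}D(\e^{\I\alpha}r)-\e^{\I\alpha a_0}D(\e^{-\I\alpha}r)\Big)\notag\\
&=\sum_{a\geq0}\big(\rho(a)+2^{-n}(-1)^a\big)\sin\big(\alpha(a-a_0)\big)\,r^a.\label{eq:R}
\end{align}
For $0\leq a\leq n$ the first factor in the coefficient of $r^a$ is a multiple of $w_a$. By \eqref{eq:support} these coefficients all vanish. Hence
\[
R(r)=\frac{r^{n+1}Q(r)}{(1+2r\cos\alpha+r^2)(1-2r\cos\alpha+r^2)^{n+1-d}}
\]
for a nonzero real polynomial $Q$ of degree at most $2g$.

\begin{theorem}\label{thm:difference}
Put $t=\sqrt q\,T$ and $r=(\e^{\I\alpha}-t)/(1-t\e^{\I\alpha})$. Then $P(T)$ is a nonzero constant multiple of $(1-t\e^{\I\alpha})^{2g}Q(r)$.
\end{theorem}

\begin{proof}
Let $L=1-t\e^{\I\alpha}$ and $P_1(T)=L^{2g}Q(r)$. This is a polynomial of degree at most $2g\leq n-d$. Write $\doteq$ for equality up to a nonzero constant independent of $\phi$. With $x=\cos\phi$ and $y=\cot\alpha\sin\phi$, direct substitution gives
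\begin{align*}
1-2r\cos\alpha+r^2&\doteq T/L^2,& 1+2r\cos\alpha+r^2&\doteq(1-T)(1-qT)/L^2,\\
dr&\doteq dT/L^2,& r\e^{\I(\phi-\alpha)}-\e^{-\I\phi}&\doteq(y+(x-y)T)/L.
\end{align*}
The powers of $L$ cancel, and we obtain
\[
\frac{R(r)}{r^{n+1}}\big(r\e^{\I(\phi-\alpha)}-\e^{-\I\phi}\big)^n\,dr
\doteq\frac{P_1(T)\,(y+(x-y)T)^n}{(1-T)(1-qT)\,T^{n+1-d}}\,dT.
\]
Take residues at $T=0$. In the variable $\xi=\e^{-\I\alpha}r$ this is the point $\xi=1$, where only the term $D(\xi)$ of $R$ is singular. For integers $a\geq0$ we have $\Res_{\xi=1}D(\xi)\xi^{-a-1}d\xi=-\rho(a)$. The residue on the left is therefore a nonzero constant times the sum in \eqref{eq:rho}, which equals $W(x,y)-x^n$. Uniqueness in \eqref{eq:def} gives $P\doteq P_1$.
\end{proof}

The substitution $T\mapsto r$ maps the circle $|T|=q^{-1/2}$ onto $\mathbb R\cup\{\infty\}$, so our task is to find real zeros of $R$. It turns $t\mapsto1/t$ into $r\mapsto1/r$, and \eqref{eq:fe} becomes
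\begin{equation}\label{eq:sym}
r^{2g}Q(1/r)=(-1)^n\eps\,Q(r).
\end{equation}

We know little about $\rho$, but it cancels from many moments of the difference $R$. Put $K_+=k-j$ and $K_-=j$. Both are coprime to $k$.

\begin{lemma}\label{lem:moments}
There are real constants $C_+$ and $C_-$ with the following property. If $l$ is an integer not divisible by $K_\pm$, and $a=a_0+kl/K_\pm$ lies in $(-1,n+1)$, then
\[
\int_0^\infty R(\pm r)\,r^{-a-1}\,dr=C_\pm(-1)^l.
\]
\end{lemma}

\begin{proof}
The function $R$ has no real poles, and it is $O(r^{n+1})$ at $0$ and $O(1/r)$ at infinity. So the integrals converge absolutely and are analytic in the strip $-1<\operatorname{Re}a<n+1$. For $-1<a<0$ and $0<\theta<2\pi$,
\[
\int_0^\infty\frac{r^{-a-1}}{1-\e^{\I\theta}r}\,dr=-\frac{\pi\,\e^{\I(\theta-\pi)a}}{\sin\pi a}.
\]
Applying $r\,d/dr$ to $1/(1-\e^{\I\theta}r)$ multiplies this integral by $a$. For real $r$,
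\[
R(r)=\operatorname{Im}\left(\e^{-\I\alpha a_0}\left(\rho\Big(r\frac d{dr}\Big)\frac1{1-\e^{\I\alpha}r}+\frac{2^{-n}}{1+\e^{\I\alpha}r}\right)\right).
\]
With $z=a-a_0$ we get
\begin{align*}
\int_0^\infty R(r)r^{-a-1}dr&=\frac\pi{\sin\pi z}\Big(\rho(a)\sin((\pi-\alpha)z)-(-1)^{a_0}2^{-n}\sin\alpha z\Big),\\
\int_0^\infty R(-r)r^{-a-1}dr&=\frac\pi{\sin\pi z}\Big(2^{-n}\sin((\pi-\alpha)z)-(-1)^{a_0}\rho(a)\sin\alpha z\Big).
\end{align*}
These formulas extend to the whole strip by analytic continuation.

If $K_\pm\nmid l$, then $z=kl/K_\pm$ is not an integer. For the upper sign, $(\pi-\alpha)z=\pi l$ and $\sin\alpha z=(-1)^l\sin\pi z$. For the lower sign, $\alpha z=\pi l$ and $\sin((\pi-\alpha)z)=(-1)^l\sin\pi z$. In both cases the term containing $\rho$ vanishes and the other term has the stated form.
\end{proof}

\section{Zeros on the circle}

Deducing sign changes from orthogonality relations is a classical use of Chebyshev systems \cite{KS}. Our moments do not vanish, but agree with those of a point mass at $-1$. The next lemma shows that this costs at most two sign changes, thanks to the periodic gaps in the exponents.

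\begin{lemma}\label{lem:signs}
Let $K\geq2$, and let $e_1<\dots<e_M$ be consecutive elements of $\mathbb Z\setminus K\mathbb Z$. Let $F$ be a continuous real function on $(0,\infty)$ with finitely many zeros. Suppose that, for some constant $C$,
\[
\int_0^\infty F(s)s^{e_i}\frac{ds}s=C(-1)^{e_i},\qquad i=1,\dots,M,
\]
with absolute convergence. Then $F$ changes sign at least $M-2$ times.
\end{lemma}

\begin{proof}
Suppose that $F$ changes sign exactly at $x_1<\dots<x_J$, where $J\leq M-3$. We construct a nonzero combination $m$ of $s^{e_1},\dots,s^{e_{J+3}}$ such that $m(-1)=0$ and $m(s)\prod_h(s-x_h)\geq0$ for $s>0$. Then $mF$ has constant sign, while $\int_0^\infty mF\,ds/s=Cm(-1)=0$, a contradiction.

Extend the list to an increasing enumeration $(e_i)_{i\in\mathbb Z}$ of $\mathbb Z\setminus K\mathbb Z$, so that $e_{i+K-1}=e_i+K$. By Descartes' rule, a nonzero combination of $p+1$ powers of $s$ has at most $p$ positive zeros, counted with multiplicity. Hence for $0\leq p\leq J$ there is a unique combination $m_{p,i}$ of $s^{e_i},\dots,s^{e_{i+p}}$ that has leading coefficient $1$ and vanishes at $x_1,\dots,x_p$. For $s>0$ it has the sign of $\prod_{h\leq p}(s-x_h)$. By uniqueness, $m_{p,i+K-1}=s^Km_{p,i}$, and for $p<J$,
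\[
m_{p+1,i}=m_{p,i+1}-\lambda_{p,i}\,m_{p,i},\qquad
\lambda_{p,i}=\frac{m_{p,i+1}(x_{p+1})}{m_{p,i}(x_{p+1})}>0.
\]
If $K=2$, then $m=(s^2-1)^2m_{J,1}$ has the required properties.

Let $K\geq3$, and put $u_{p,i}=(-1)^{p+i}m_{p,i}(-1)$. Then
\[
u_{p,i+K-1}=-u_{p,i},\qquad u_{p+1,i}=u_{p,i+1}+\lambda_{p,i}\,u_{p,i}.
\]
Regard $(u_{p,i})_i$ as a cyclic sequence of length $2K-2$, and count its sign changes, ignoring zeros. The sequence $u_{0,i}=(-1)^{i+e_i}$ changes sign only when $e_{i+1}=e_i+2$, so it has two sign changes. Inserting between two neighbors a positive combination of them creates no sign change, and neither does deleting terms. By induction on $p$, the sequence $(u_{J,i})_i$ has at most two sign changes.

Suppose that $m_{J,1}(-1)$, $m_{J,2}(-1)$ and $m_{J,3}(-1)$ were all positive or all negative. Then $u_{J,1},u_{J,2},u_{J,3}$ would alternate in sign, and so would $u_{J,K},u_{J,K+1},u_{J,K+2}$. Since $K\geq3$, this would give four sign changes. Therefore some nontrivial nonnegative combination $m$ of $m_{J,1}$, $m_{J,2}$ and $m_{J,3}$ vanishes at $-1$, as required.
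\end{proof}

\begin{lemma}\label{lem:count}
Let $\alpha=\pi j/k$, and let $W$ be extremal. The number of distinct zeros of $P$ on the circle $|T|=q^{-1/2}$ is at least $2g$ if $j=1$, and at least $2g-2$ if $j\geq2$.
\end{lemma}

\begin{proof}
Let $M_\pm$ be the number of integers $l$ allowed in Lemma~\ref{lem:moments}. Let $J_\pm$ be the number of sign changes of $R(\pm r)$ for $r>0$. If $K_\pm\geq2$, we apply Lemma~\ref{lem:signs} to $r^{-a_0}R(\pm r)$ in the variable $s=r^{-k/K_\pm}$ and obtain
\begin{equation}\label{eq:J}
J_\pm\geq M_\pm-2.
\end{equation}
We always have $K_+\geq2$. We have $K_-=1$ exactly when $j=1$, and then $M_-=0$.

Put $\delta=2$ if $n+1\equiv a_0\pmod k$, and $\delta=0$ otherwise. Since $n\equiv2a_0\pmod k$, this congruence is equivalent to $-1\equiv a_0\pmod k$. If $\delta=2$, then $Q(0)=0$ by \eqref{eq:R}. In that case the real polynomial $P$ vanishes at $t=\e^{\pm\I\alpha}$, the points corresponding to $r=0$ and $r=\infty$. By Theorem~\ref{thm:difference}, $P$ thus has at least $J_++J_-+\delta$ distinct zeros on the circle.

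We compute $M_++M_-$ as in Rayleigh's theorem on complementary sequences. For an integer $b\geq0$, the progressions $(k/K_+)\mathbb Z$ and $(k/K_-)\mathbb Z$ together have
\[
\lfloor bK_+/k\rfloor+\lfloor bK_-/k\rfloor=
\begin{cases}b&\text{if }k\mid b,\\ b-1&\text{otherwise}\end{cases}
\]
points in $(0,b]$, where the multiples of $k$ are counted twice. They contain no other integers, and both are $k$-periodic. Hence, for every integer $b$, the interval $(b,b+1)$ contains exactly one of their points if neither endpoint is divisible by $k$, and none otherwise. The number $\gamma$ of integers $a\in[0,n]$ with $a\equiv a_0\pmod k$ is $2\mu+1$ if $\eta=1$, and $2\mu+2$ if $\eta=-1$. Counting the unit intervals in $(-1,n+1)$ and using $d=2\mu+2$, we find
\[
M_++M_-+\delta=n+2-2\gamma=
\begin{cases}2g+2&\text{if }\eta=1,\\ 2g&\text{if }\eta=-1.\end{cases}
\]
For $\eta=1$, the lemma now follows from \eqref{eq:J}.

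Let $\eta=-1$, so that $(-1)^n\eps=(-1)^{K_+}$ and $\eps=(-1)^{K_-}$. By \eqref{eq:sym}, the sign changes of $R(\pm r)$ are symmetric under $r\mapsto1/r$, and there is one at $r=1$ exactly when $K_\pm$ is odd. Thus $J_\pm\equiv K_\pm\pmod2$. The allowed integers $l$ are symmetric under $l\mapsto K_\pm-l$, which corresponds to $a\mapsto n-a$. This involution has a fixed point exactly when $K_\pm$ is even, so $M_\pm\equiv K_\pm+1\pmod2$. Hence \eqref{eq:J} improves to $J_\pm\geq M_\pm-1$, which proves the lemma for $j\geq2$. If $j=1$, then $J_-$ is odd, and $J_++J_-+\delta\geq(M_+-1)+1+\delta=2g$.
\end{proof}

\begin{thmA}
Let $q=\sec^2(\pi/k)$, where $k\geq3$ is an integer. Then every extremal even enumerator, of any length and either sign, satisfies the Riemann hypothesis.
\end{thmA}

\begin{proof}
Here $j=1$. By Lemma~\ref{lem:count}, all $2g=\deg P$ zeros lie on the circle.
\end{proof}

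\begin{thmB}
Let $q>1$. The zeta polynomial of an extremal even enumerator has at most two exceptional zeros, counted with multiplicity, and they are real.
\end{thmB}

\begin{proof}
If $\alpha/\pi$ is rational, the bound follows from Lemma~\ref{lem:count}. Otherwise $W=(x^2+(q-1)y^2)^{n/2}$. By Lemma~\ref{lem:extremal}, the same formula gives the extremal enumerator for $\alpha=\pi j/k$ whenever $k>n/2$, and these angles are dense in $(0,\pi/2)$. The zeta polynomial of this form has degree $n-2$ and depends continuously on $q$. Having three or more exceptional zeros is an open condition, so the bound passes to the limit.

Finally, the set of exceptional zeros is closed under $T\mapsto\overline T$ and $T\mapsto1/(qT)$. A nonreal exceptional zero would produce four of them.
\end{proof}

\begin{example}
Let $q=4+2\sqrt2=\sec^2(3\pi/8)$, $n=8$ and $\eps=-1$. Then $2g=6$, $M_+=4$ and $M_-=2$, and Lemma~\ref{lem:count} finds four zeros on the circle. The computation in \cite[Section~5]{Ch1} shows that the other two are exceptional.
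\end{example}

\section{Exceptional zeros}

We detect the exceptional zeros through the size of $P'(1)$. Put
\[
\omega(\phi)=\sec^{n+2}(\alpha-\phi),\qquad
Y=\int_0^\alpha\big(w(\phi)-\cos^n\phi\big)\,\omega(\phi)\,d\phi.
\]

\begin{lemma}\label{lem:derivative}
For every even enumerator,
\[
P'(1)=\eps(n+1)Y\cot\alpha+\frac{q-\eps q^{-n/2}}{q-1}-d.
\]
\end{lemma}

\begin{proof}
Set $x=1$ in \eqref{eq:def} and integrate over $0\leq y\leq1$. Since
\[
(n+1)\int_0^1(y+(1-y)T)^n\,dy=\frac{1-T^{n+1}}{1-T},
\]
we get
\[
\frac{n+1}{q-1}\int_0^1\big(W(1,y)-1\big)\,dy=\Res_{T=0}\frac{P(T)\,T^{d-n-1}}{(1-T)^2(1-qT)}\,dT.
\]
There is no residue at infinity. Evaluating the residues at $1$ and $1/q$ with \eqref{eq:values} gives
\[
P'(1)=(n+1)\int_0^1W(1,y)\,dy-\frac{\eps q^{n/2+1}-q}{q-1}-d.
\]
The substitution $y=\cot\alpha\tan(\alpha-\phi)$ shows that
\begin{align*}
\int_0^1W(1,y)\,dy&=\eps\cot\alpha\int_0^\alpha w(\phi)\,\omega(\phi)\,d\phi,\\
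\cot\alpha\int_0^\alpha\cos^n\phi\;\omega(\phi)\,d\phi
&=q^{-n/2}\int_0^1(1+(q-1)y)^n\,dy=\frac{q^{n/2+1}-q^{-n/2}}{(n+1)(q-1)}.
\end{align*}
The last three identities give the formula.
\end{proof}

\begin{thmC}
Suppose that $q>1$ is not of the form $\sec^2(\pi/k)$ with $k\geq 3$ an integer. Then the zeta polynomial of every extremal even enumerator of sufficiently large length $n$ has exactly two exceptional zeros. They tend to $1$ and $1/q$ exponentially fast in $n$.
\end{thmC}

\begin{proof}
It suffices to show that $|Y|$ grows exponentially with $n$. Then so does $|P'(1)|$, by Lemma~\ref{lem:derivative}. Since $P(1)=1$, we have $P'(1)=\sum_i1/(1-T_i)$, where $T_i$ runs over the $2g\leq n$ zeros of $P$. Hence some zero $T_1$ is exponentially close to $1$. For large $n$, the zeros $T_1$ and $1/(qT_1)$ are distinct and exceptional, and by Theorem~\ref{thm:two} there are no others.

If $\alpha/\pi$ is irrational, then $w=1$ and the integrand of $Y$ is nonnegative. Restricting to $[\alpha/3,2\alpha/3]$ gives
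\[
Y\geq\frac\alpha3\Big(1-\cos^n\frac\alpha3\Big)\sec^n\frac\alpha3,
\]
which grows exponentially.

Now let $\alpha=\pi j/k$ with $j\geq2$, and put $\beta=\pi/(2k)$, so that $\alpha=2j\beta$. Define
\[
\widetilde w(\phi)=\eta^l\cos^n(\phi-2l\beta)\qquad\text{for }|\phi-2l\beta|<\beta,\quad l\in\mathbb Z.
\]
The function $\Delta=w-\widetilde w$ is even and satisfies $\Delta(\phi+2\beta)=\eta\Delta(\phi)$. Therefore
\[
\int_0^\alpha\Delta\,\omega\,d\phi
=\int_0^\beta\Delta(\phi)\sum_{l=0}^{j-1}\eta^l\Big(\omega(2l\beta+\phi)+\eta\,\omega(2(l+1)\beta-\phi)\Big)\,d\phi.
\]
The sum is nonnegative. This is clear for $\eta=1$. For $\eta=-1$ it is an alternating sum of nonnegative decreasing terms, because $\omega$ is decreasing and convex on $[0,\alpha]$. By Lemma~\ref{lem:extremal} we have $\eta\Delta\geq0$ on $[0,\beta)$, and so
\[
\eta Y\geq\int_0^\alpha\eta\,\big(\widetilde w(\phi)-\cos^n\phi\big)\,\omega(\phi)\,d\phi.
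\]

This integrand vanishes on $[0,\beta)$. On $[2\beta,\alpha]$ its absolute value is at most $2q\sec^n(\alpha-2\beta)$. On $(\beta,2\beta)$ it is at least
\[
\big(\cos^n(2\beta-\phi)-\cos^n\phi\big)\sec^n(\alpha-\phi)\geq0.
\]
Since $\alpha>2\beta$, the ratio $\cos(2\beta-\phi)/\cos(\alpha-\phi)$ is strictly decreasing on $[\beta,2\beta]$, and it equals $\sec(\alpha-2\beta)$ at $\phi=2\beta$. On $[4\beta/3,5\beta/3]$ it is therefore at least $\lambda\sec(\alpha-2\beta)$, for some $\lambda>1$ depending only on $q$. On the same interval $\cos^n\phi\leq\frac12\cos^n(2\beta-\phi)$ for large $n$. Hence
\[
\eta Y\geq\Big(\frac\beta6\lambda^n-2q\alpha\Big)\sec^n(\alpha-2\beta)
\]
for large $n$, and the right side grows exponentially.
\end{proof}

\end{document}
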